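\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4}
\begin{document}

\title{When exactly does Coleman meet Schwinger?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nucleation of D--branes in a RR electric field can be described as the decay of a tachyon false vacuum on a non--BPS D$p$--brane. Without assuming any symmetry, we prove that the tachyon Born--Infeld action has a least action bounce, and we find the necessary and sufficient condition for this bounce to be the infinitely thin wall. For $p\ge4$ the wall is exact as long as the false vacuum exists, and for $p=3$ up to the critical field of earlier work. For $p=1,2$ a smooth bounce takes over strictly below that field. The wall is never exact if the Wess--Zumino coupling differs from the tachyon potential.
\end{abstract}
\maketitle

An electric field discharges itself by producing charged pairs, at the rate computed by Schwinger \cite{Schwinger}. Teitelboim \cite{Teitelboim} extended the semiclassical computation to a $(p-1)$--brane of tension and charge $T_{p-1}$ in a field $E$. The instanton is a round $p$--sphere, with radius and action
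\begin{equation}
R=\frac pE\ ,\qquad S_w=\frac{A_p}{n}\,T_{p-1}R^p\ ,
\label{wall}
\end{equation}
where $n=p+1$ and $A_p$ is the volume of the unit $p$--sphere.

A D$(p-1)$--brane is also a kink of the tachyon on a non--BPS D$p$--brane \cite{Sen}. Cornalba, Costa and Penedones \cite{CCP} used this to recast brane nucleation as false vacuum decay \cite{Coleman}. They argued that for $E\le E_c=\sqrt{p/8\alpha'}$ the bounce is a wall of zero thickness, with action exactly $S_w$. Spherical symmetry and the presence of a single negative mode were assumed, and $E_c$ came from a local expansion of one trajectory. Later studies of Born--Infeld bounces \cite{BG,Wrinkle} also work within the spherical ansatz. The theorems that justify this ansatz \cite{CGM,Blum,JM} concern canonical kinetic terms, and more general ones are listed as an open question in \cite{Blum}.

We shall determine when the wall has the least action among all solutions, symmetric or not. This happens precisely for $E\le E_*$, where $E_*$ is fixed by a first order differential equation. For $p\ge3$ we find $E_*=E_c$, which proves the claim of \cite{CCP}. For $p=1,2$ we find $E_*<E_c$, so that the claim fails in a window of fields. The proof has two parts. A variational argument produces a monotone spherical bounce, and differential inequalities then exclude every such solution except the wall.

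Our statements concern the tachyon effective action in flat space, with no backreaction. As a description of string theory this requires $g_s\ll1$ and $\alpha'E^2\ll1$, so the thresholds themselves may receive string corrections. We take $p\ge1$ and set $2\alpha'=1$, which gives $E_c=\sqrt p/2$.

The Euclidean action is \cite{Sen,CCP}
\begin{equation*}
S_E=\int d^nx\left[V(T)\sqrt{1+(\partial T)^2}+E\,Z(T)\right],
\end{equation*}
where $Z(T)=-\int_T^\infty W$. The functions $V$ and $W$ are smooth, positive and even, and both have integral $T_{p-1}$. Until further notice we assume
\begin{equation}
W=V\ ,\qquad |w|<1\ ,\qquad w'\ge1-w^2\ ,
\label{class}
\end{equation}
where $w=-V'/V$ and a prime denotes $d/dT$. The standard choice $V=W\propto1/\cosh T$, used in \cite{CCP}, has $w=\tanh T$ and saturates the last inequality. By (\ref{class}), $w$ increases from $-1$ to $1$, and $V=\int_T^\infty wV$ gives
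\begin{equation}
w\,|Z|\le V\le|Z|\ .
\label{VZ}
\end{equation}
The potential $U=V+EZ$ obeys $U'=(E-w)V$. Thus $T=+\infty$ is a false vacuum for $0<E<1$, and we keep $E$ in this range.

Since the tachyon may jump, it is best to regard its value as an extra coordinate $\tau$. A configuration is then the region $\Omega=\{\tau>T(x)\}$ of $\mathbb R^n\times\mathbb R$, and
\begin{equation*}
S_E[\Omega]=\int_{\partial\Omega}V(\tau)-E\int_\Omega V(\tau)\ .
\end{equation*}
We admit every region whose weighted area and volume are finite and nonzero. This includes jumps, as well as folded profiles like those of \cite{Wrinkle}. A solution is a region that is stationary under compactly supported deformations, and a bounce is a solution of least action. The wall (\ref{wall}) is the cylinder $r<R$, with $r=|x|$.

We first construct a bounce by combining scaling and rearrangement, following the strategy of \cite{CGM}. The use of a maximum along dilations is familiar from \cite{JT}, and a related fixed volume problem with Gaussian weight was studied in \cite{FMP}. Let $\Omega_\lambda$ be the image of $\Omega$ under $x\to\lambda x$, and let $(\nu_x,\nu_\tau)$ be the unit normal of $\partial\Omega$. The area element is multiplied by $\lambda^n\sigma$, where $\sigma^2=\nu_\tau^2+\nu_x^2/\lambda^2$. Hence
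\begin{equation*}
\frac1{\lambda^p}\frac{dS_E[\Omega_\lambda]}{d\lambda}
=\int_{\partial\Omega}V\Big(p\,\sigma+\frac{\nu_\tau^2}{\sigma}\Big)-nE\int_\Omega V\ .
\end{equation*}
The right hand side has strictly negative $\lambda$ derivative, because $p\ge1$, $\sigma\ge|\nu_\tau|$ and $\nu_x\not\equiv0$. A stationary point in $\lambda$ is therefore a nondegenerate global maximum. Define
\begin{equation*}
M[\Omega]=\sup_{\lambda>0}S_E[\Omega_\lambda]\ ,\qquad S_0=\inf_\Omega M[\Omega]\ .
\end{equation*}
Every solution is stationary under dilations, as one sees by cutting off the dilation at large $|\tau|$ and large $r$ and removing the cutoffs in this order. So every solution has $S_E=M\ge S_0$.

To show that $S_0$ is attained we use symmetrization \cite{MHH}. In a product space with product weight, replace each slice of a region by a centered ball, or a half--line, of equal measure. If these sets are isoperimetric in the slice, the volume is unchanged and the area does not increase. Half--lines are isoperimetric for any log--concave weight of finite mass \cite{RCBM}, such as $V$. We symmetrize first in $\tau$ and then in $x$. Both steps commute with dilations, so neither raises $M$. A minimizing sequence can thus be taken to consist of nondecreasing profiles $T(r)$, with values in $[-\infty,\infty]$.

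The action in any part of the worldvolume is at least the integral of $U$ over that part. By (\ref{VZ}) there are $T_1$ and $\eta>0$ with $U\ge\eta|Z|$ for $T\ge T_1$. Finite $M$ requires $\int U\le0$, so each profile crosses $T_1$. We dilate it until the crossing is at $r=1$, which leaves $M$ unchanged. Then
\begin{equation*}
\eta\int_{r>1}|Z|\le M+ET_{p-1}A_p/n\ ,
\end{equation*}
so the volumes are bounded. By Helly's theorem a subsequence converges pointwise, and the limit has finite nonzero volume. In a large ball the volume converges and the area is lower semicontinuous, while outside it the action is nonnegative. The limit therefore has $S_E[\Omega_\lambda]\le S_0$ for every $\lambda$, and it minimizes $M$.

Next we check that, for any monotone minimizer, the supremum occurs at finite $\lambda$. Write
\begin{equation*}
S_E[\Omega_\lambda]=\lambda^n\!\int U+\lambda^{p-1}\!\int_{\partial\Omega}\frac{V\nu_x^2}{\sigma+|\nu_\tau|}\ .
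\end{equation*}
The last term is $O(\lambda^p)$, so the claim holds if $\int U<0$. If $\int U=0$, finite $M$ forces $p=1$, a profile that is absolutely continuous where it is finite, and $S_0=\frac12\int V(\partial T)^2$. Deform $T$ by $O(\epsilon)$ in an annulus where $U'\ne0$, so that $\int U=-\epsilon<0$. An undeformed annulus with $\partial T\not\equiv0$ keeps the last term below its limiting value by at least $b/(1+\lambda^2)$, with $b>0$ independent of $\epsilon$. The deformed action is then at most
\begin{equation*}
S_0+O(\epsilon)-\epsilon\lambda^2-\frac b{1+\lambda^2}\le S_0+O(\epsilon)-2\sqrt{b\epsilon}\ .
\end{equation*}
This contradicts the definition of $S_0$, so $\int U<0$.

Dilate the minimizer so that its maximum is at $\lambda=1$. Let $f(\epsilon,\lambda)$ be the action after an arbitrary compactly supported deformation of size $\epsilon$, followed by a dilation. Since $f_\lambda=0$ and $f_{\lambda\lambda}<0$ at $(0,1)$, the deformed region has $M=f(\epsilon,\lambda(\epsilon))$ with $\lambda(\epsilon)$ smooth. Minimality gives
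\begin{equation*}
f_\epsilon=0\ ,\qquad f_{\epsilon\epsilon}-f_{\epsilon\lambda}^2/f_{\lambda\lambda}\ge0\ .
\end{equation*}
The first relation says that we have a solution. The second says that the Hessian is nonnegative on the directions conjugate to the dilation, which extends the result of \cite{Coleman88} to the present action. Therefore {\em a bounce exists, it has action $S_0$, and it can be chosen spherical and monotone, with exactly one negative direction}.

We now study this monotone solution. Parametrize its profile curve, including any vertical segments, by arc length, with $\dot r=c=\cos\gamma$, $\dot T=s=\sin\gamma$ and $0\le\gamma\le\pi/2$. The action is
\begin{equation}
S_E=A_p\int d\ell\;V\left(r^p-E\,s\,r^n/n\right).
\label{curve}
\end{equation}
Stationarity says that $r^pVc$ and $r^pVs$ have locally bounded derivatives. The curve therefore has no corners for $r>0$, and it is a smooth solution of
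\begin{equation}
\dot\gamma=E-\frac pr\,s-w\,c\ .
\label{eom}
\end{equation}
This is the dynamical system of \cite{CCP}, with momentum $s$. We shall need their function $K=Vc+EZ$ and also $h=r^ps-Er^n/n$, which satisfy
\begin{equation}
\dot K=\frac pr\,Vs^2\ ,\qquad \dot h=-w\,r^pc^2\ .
\label{Kh}
\end{equation}

If $\gamma=\pi/2$ at some point, then $\dot\gamma=0$ there. This forces $r=R$, and by uniqueness the curve is the wall. Likewise, $\gamma=0$ at some $r>0$ gives a constant tachyon, which has infinite volume. In the remaining case $0<\gamma<\pi/2$, and we call the solution smooth.

For a smooth solution, $T$ cannot diverge at a finite radius $r_0>0$. If it did, $c$ would be integrable with bounded derivative, so $c\to0$, and (\ref{eom}) would give $r_0=R$. Then $h$ would tend to its absolute maximum $R^p/n$, whereas by (\ref{Kh}) it strictly decreases as $|T|$ grows. Near the origin (\ref{Kh}) gives $s=O(r)$, so $T_0=T(0)$ is finite and
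\begin{equation}
\gamma=(E-w_0)\,r/n+o(r)\ ,\qquad w_0=w(T_0)\ .
\label{center}
\end{equation}
Finally, $K$ increases to zero and is therefore negative. With (\ref{VZ}) this yields
\begin{equation}
w_0<E\ ,\qquad \limsup_{T\to\infty}c\le E\ .
\label{ends}
\end{equation}

To exclude smooth solutions, use $T$ as the parameter and set $u=ps/r$ and $z=(E-u)/c$. Then $d\gamma/dr=z-w$, and
\begin{align}
c'&=c\,(w-z)\ ,\nonumber\\
s^2z'&=u^2/p+(w-z)(cu-s^2z)\ .
\label{riccati}
\end{align}
At the origin $z=(E+pw_0)/n$. For a constant $0<\beta\le1$, consider
\begin{equation*}
G=w+\beta c-2z\ .
\end{equation*}
Where $G>0$ we have $c'/c>(w-c)/2$. If this held for all large $T$, then by (\ref{ends}) $c$ would grow without bound. {\em So $G$ cannot remain positive on a smooth solution.} On the other hand, put $d=\beta c-w$. At a zero of $G$ we have $w-z=-d/2$, and (\ref{class}) and (\ref{riccati}) give $2s^2G'\ge D$, with
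\begin{equation}
D=s^2\left[2(1-\beta^2c^2)+wd\right]+2cdu-\frac4p\,u^2\ .
\label{D}
\end{equation}
We reach a contradiction whenever $G$ is positive at one point and $D>0$ at any later zero.

Take first $p\ge4$, and choose $\beta=E$. At the origin $G=(p-1)(E-w_0)/n>0$. At a zero of $G$ we have $u=Es^2+cd/2$, and replacing $4/p$ by $1$ in (\ref{D}) gives
\begin{equation*}
D\ge s^2(2-E^2-w^2)+\tfrac34c^2d^2>0\ .
\end{equation*}
Thus for $p\ge4$ there is no smooth solution at any $E<1$.

Take next $p\le3$ and $E\le E_c$, and choose $\beta=1$. We claim that $D>0$ at any zero of $G$ with $T\ge0$. At such a point $z\ge c/2$, and $v=u/E=1-cz/E$ satisfies
\begin{equation*}
0<u\le v\le1-cz=s^2+cd/2\ .
\end{equation*}
Since $4/p\le1/E^2$,
\begin{equation*}
D\ge s^2(2s^2+wd)+2cdu-v^2\ .
\end{equation*}
If $d\le0$, replace $u$ and $v$ by their upper bound to obtain $D\ge s^2(1-w^2)+\frac34c^2d^2$. If $d>0$ and $v\le s^2$, then $D\ge s^4$. If $d>0$ and $v>s^2$, then $E>z/c\ge1/2$, so $v^2-s^4\le cdv\le2cdu$ and again $D\ge s^4$. This proves the claim.

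We still need a point with $T\ge0$ and $G>0$. If $T_0\ge0$, the origin will do, since there $G\ge1-E$. Suppose instead that $T_0<0$ and that $T$ vanishes at some $r\le R$. At that point $h>0$, which gives $cz<E/n$, while $r\le R$ gives $cz\le E(1-s)$. Using the first bound if $s\le p/n$ and the second otherwise, we find
\begin{equation*}
\frac{2z}c\le\frac{2nE}{2p+1}\le\frac{(p+1)\sqrt p}{2p+1}<1
\end{equation*}
for $p=1,2,3$. Hence $G>0$ there. For $p\le3$ and $E\le E_c$, a smooth solution must therefore have
\begin{equation}
T(R)<0\ .
\label{deep}
\end{equation}

Whether (\ref{deep}) is possible is decided by the trajectory that starts infinitely deep in the true vacuum, where $w=-1$. We call it the inner curve, and denote its angle by $\Gamma(r)$. Then $\Pi=\sin\Gamma$ solves
\begin{equation}
\frac{d\Pi}{dr}=E+\sqrt{1-\Pi^2}-\frac pr\,\Pi\ ,\qquad\Pi(0)=0\ .
\label{inner}
\end{equation}
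The sign of the right hand side keeps $0<\Pi<1$ for $0<r<R$. The relevant condition is
\begin{equation}
\Pi(R)=1\ .
\label{C}
\end{equation}
In terms of $\rho=r/R$, Eq.~(\ref{inner}) reads $d\Pi/d\rho=p-p\Pi/\rho+R\sqrt{1-\Pi^2}$. The right hand side decreases with $\Pi$ and increases with $R$. For $R_1<R_2$, comparison gives $0\le\Pi_2-\Pi_1\le(R_2-R_1)\rho$. Thus (\ref{C}) holds exactly for $E\le E_*$, and this defines $E_*$. Note that $E_*$ depends only on $p$.

When (\ref{C}) holds, the inner curve approaches the equilibrium $r=R$, $c=0$ of (\ref{eom}), and it does so as $T\to\infty$. The linearized equation for $\delta=r-R$ is $\ddot\delta+\dot\delta+E^2\delta/p=0$. For $E>E_c$ the equilibrium is a focus, which cannot be approached monotonically. Hence $E_*\le E_c$. This is the local criterion of \cite{CCP}. It need not be sufficient, since a trajectory can also overshoot a node, as is well known for travelling fronts \cite{HR}.

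To locate $E_*$, let $k=d\Gamma/dr=z+1$. It starts at $k=(1+E)/n$. Setting $w=-1$ in (\ref{riccati}) gives $c'=-kc$ and $s^2k'=F(c,k)$, where
\begin{equation*}
F=\frac1p\big(E+c(1-k)\big)^2-k\,(Ec+1-k)\ .
\end{equation*}
Suppose that a constant $k_0$ satisfies
\begin{equation}
(1+E)/n<k_0<1\ ,\qquad E^2\le p\,k_0(1-k_0)\ .
\label{trap}
\end{equation}
Then $F(1,k_0)<0$ and $F(0,k_0)\le0$. By convexity $F(c,k_0)<0$ for $0<c<1$, so $k$ never reaches $k_0$. Now $k<1$ is equivalent to $\Pi>r/R$, and (\ref{C}) follows. For $p\ge3$, (\ref{trap}) holds with $E=E_c$ and $k_0=1/2$. For $p=1,2$ it can be satisfied whenever $n^2E^2<p(1+E)(p-E)$.

For an upper bound when $p=1,2$, take $E=\sqrt2\,p/(p+2)$ and write $k=k_0+j$ with $k_0=2/(p+2)$. Then
\begin{equation*}
F=j^2+(2k_0-1)j-\sqrt2\,cj+c^2(1-k)^2/p\ .
\end{equation*}
Initially $j>0$, and $F>0$ at $j=0$, so $j$ stays positive. If (\ref{C}) held, the curve would extend to $T=\infty$ with $c$ decaying exponentially, and
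\begin{equation*}
(1/j)'\le-1+\frac{\sqrt2\,c}{s^2}\,(1/j)\ .
\end{equation*}
The coefficient of $1/j$ is integrable at infinity, so $1/j$ would become negative. Hence (\ref{C}) fails at this field. Altogether,
\begin{equation}
\begin{aligned}
1/\sqrt5\le E_*&<\sqrt2/3<E_c &&(p=1)\ ,\\
(1+3\sqrt5)/11\le E_*&<1/\sqrt2=E_c &&(p=2)\ ,\\
E_*&=\sqrt p/2=E_c &&(p\ge3)\ .
\end{aligned}
\label{values}
\end{equation}

Let us now show that (\ref{C}) rules out (\ref{deep}). First, (\ref{C}) implies $k\le1$. Indeed, $\Pi-r/R$ is positive near $r=0$ because $E<p$, and near $r=R$ because $d\Pi/dr$ vanishes there. At any zero its derivative equals $\sqrt{1-r^2/R^2}-1/R$, which strictly decreases with $r$. It therefore cannot become negative and then return.

Assume (\ref{deep}), so that $w<0$ for $r\le R$. Compare the slope $y=\tan\gamma$ of the smooth solution with the slope $Y=\tan\Gamma$ of the inner curve, through $q=y/Y$. By (\ref{center}), at the origin
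\begin{equation*}
q+w=\frac{E(1+w_0)}{1+E}>0\ .
\end{equation*}
The two equations of motion can be written as
\begin{align*}
\frac{d\ln y}{dr}&=(1+y^2)\left[\frac E{\sin\gamma}-\frac pr-\frac wy\right],\\
\frac{d\ln Y}{dr}&=(1+Y^2)\left[\frac E{\sin\Gamma}-\frac pr+\frac1Y\right],
\end{align*}
and the second bracket equals $k/Y$. At a first zero of $q+w$ we would have $-w/y=1/Y$ and $\gamma<\Gamma$, so the first bracket would exceed the second. It would follow that
\begin{equation*}
\frac{dq}{dr}>-(1-w^2)\,k\,y\ge-w'y=-\frac{dw}{dr}\ ,
\end{equation*}
which is impossible at a first zero. Hence $y>|w|\,Y$ for all $r<R$. But $Y$ diverges at $R$ by (\ref{C}), while $y$ is finite there and $w\ne0$. This contradiction shows that there is no smooth solution for $E\le E_*$. The monotone bounce is then the wall, and $S_0=S_w$.

The bounce is also unique in this range. Any bounce minimizes $M$, so its symmetrization is a dilate of the wall. Almost all of its vertical slices are then full or empty, which means $\Omega=B\times\mathbb R$. For such a region $M\propto|\partial B|^n/|B|^p$. The Euclidean isoperimetric inequality makes $B$ a ball, and stationarity fixes its radius to be $R$.

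Conversely, let $E>E_*$. The portion $r\le R$ of the inner curve is now a cap of finite height. Translate it to end at $\tau=-L$, and use it to replace the part of the wall below that level. For $V\propto e^{\tau}$, Eq.~(\ref{Kh}) shows that the integrand of (\ref{curve}) is $d(Vh)/d\ell$, on both the cap and the wall. Since $V(\tau-L)/V(-L)\to e^\tau$ as $L\to\infty$, with exponential domination for $\tau\le0$, the action changes by
\begin{equation*}
-A_pR^p\,V(-L)\left[1-\Pi(R)+o(1)\right]<0\ .
\end{equation*}
After division by $V(-L)$, the corresponding change for the dilated regions converges uniformly near $\lambda=1$ to a continuous function. It is therefore negative on a fixed interval around $\lambda=1$. For large $L$ the maximum over dilations lies in this interval, because the wall has a strict maximum at $\lambda=1$. Hence $S_0<S_w$, and the monotone bounce must be smooth.

We have proved the following. {\em Let $p\ge1$ and $0<E<1$, and let $V$ and $W$ satisfy (\ref{class}). If $E\le E_*$, the thin wall is the unique bounce up to translations, and the decay exponent is exactly $S_w$. If $E>E_*$, there is a smooth bounce with action strictly below $S_w$. The threshold is the largest field for which (\ref{C}) holds, and it obeys (\ref{values}).}

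For $p\ge4$ the second alternative never occurs, and the exponent keeps Teitelboim's value until the false vacuum disappears. For $p=1$, restoring units gives $1/10\le\alpha'E_*^2<1/9$, whereas $\alpha'E_c^2=1/8$. Between $E_*$ and $E_c$ the wall is still a solution, but it no longer has the least action. Equation (\ref{inner}) also describes the rotational $\lambda$--translators of mean curvature flow \cite{Lopez,BO}. The classification in \cite{BO} has this surface remain inside its limiting cylinder for all $E<E_c$. By (\ref{values}), that statement needs the same correction for $p=1,2$.

Finally, the assumption $W=V$, which was only an example in \cite{CCP}, is necessary. For general $W$ the volume term has weight $W$. Deforming the wall to $r=R+\epsilon\,\xi(\tau)$ changes the action at first order by
\begin{equation*}
\epsilon\,pA_pR^{p-1}\!\int d\tau\,\xi'(\tau)\,g(\tau)\ ,\qquad g(\tau)=\int_\tau^\infty(V-W)\ .
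\end{equation*}
Since $V$ and $W$ are even and have equal integrals, $g$ is odd. Unless $W=V$, it is negative on some interval. Choosing $\xi'\ge0$ supported there lowers the action and keeps the tachyon single valued. Thus {\em for $W\ne V$ the thin wall is not a solution at any $E>0$}.

We have not found $E_*$ in closed form for $p=1,2$, nor shown that the smooth bounce is unique. It would also be worthwhile to learn whether the wall remains the least action solution once gravity is included, as needed for the decay of flux vacua.

\end{document}
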